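\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\D{{\mathcal D}}
\def\GCD{{\rm GCD}}
\def\LCM{{\rm LCM}}
\def\Inter{{\rm Inter}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Degrees of polynomial semiconjugacies\\ and optimal finiteness bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a complex polynomial of degree $n\geq 2$, not conjugate to $z^n$ or $\pm T_n$. We consider the polynomials $X$ such that $A\circ X=X\circ B$ for some polynomial $A$, and determine exactly which sets of integers occur as the set of their degrees. It turns out that, after $B$ is replaced by an equivalent polynomial, all solutions come from a single one of degree at most $2n$. For every $n$ we then find the best possible constant in Pakovich's theorem on the universal semiconjugacy, and the largest possible number of conjugacy classes of $A$. We also obtain the best constants, for every $n$, in the theorem of Zieve and M\"uller on decompositions of iterations and in the finiteness theorem for intertwined polynomials conjectured by Favre and Gauthier.
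\end{abstract}

\section{Introduction}

Let $A$ and $B$ be complex polynomials of degree $n\geq 2$. A non-constant polynomial $X$ is a \emph{semiconjugacy} from $B$ to $A$ if
\begin{equation}\label{semi}
A\circ X=X\circ B.
\end{equation}
We then write $A\leq_X B$, or simply $A\leq B$. The case $\deg X=1$ is allowed throughout. If $B=U\circ V$ and $A=V\circ U$, then $A\leq_V B$ and $B\leq_U A$. The equivalence relation generated by such pairs is denoted by $\sim$. For fixed $B$, let $\E(B)$ and $\F(B)$ be the sets of all $X$ and of all $A$, respectively, which occur in \eqref{semi}. A polynomial is \emph{special} if it is conjugate to $z^n$ or to $\pm T_n$, where $T_n$ is the Chebyshev polynomial.

Equation \eqref{semi} underlies the description of invariant curves of maps $(x,y)\mapsto(f(x),g(y))$ given by Medvedev and Scanlon \cite{ms}. Its solutions for fixed $B$ were studied by Pakovich \cite{pj}. He proved that $X\in\E(B)$ exactly when the filled-in Julia set $K(B)$ is a union of fibers of $X$. He also proved that a non-special $B$ has a \emph{universal} semiconjugacy. This is an element $X\in\E(B)$ such that for each $C\in\F(B)$ there is a decomposition $X=U\circ Y$ with $C\leq_Y B$. Let $c(n)$ be the least number such that every non-special $B$ of degree $n$ has a universal semiconjugacy of degree at most $c(n)$. Theorem 1.6 of \cite{pj} and its proof give
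\begin{equation}\label{old}
c(n)\leq (n-1)!\,n^{2\log_2n+3}.
\end{equation}
In particular, the number of conjugacy classes in $\F(B)$ is bounded in terms of $n$. Combining \cite{pj} with the theorem of Zieve and M\"uller \cite{mz} on decompositions of iterations, one can lower \eqref{old} to $n^{\log_2(n+2)+1}$. The finiteness statement was later extended to rational functions, with computable bounds \cite{fin}. The constant $c(n)$ also enters the work of Favre and Gauthier \cite{fg} on intertwined polynomials.

In this paper we replace these estimates by exact answers. An element of $\E(B)$ is determined by its degree up to a change $X\to\mu\circ X$ with $\deg\mu=1$, and one element is a right factor of another precisely when its degree divides the degree of the other. So the structure of $\E(B)$ is encoded in the set
$$\D(B)=\{\deg X:\ X\in\E(B)\}.$$
Our main result lists all possibilities for this set. For positive rational numbers we write $x\mid y$ if $y/x\in\N=\{1,2,\dots\}$, and we put
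$$[u,v]=\{x\in\Q_{>0}:\ u\mid x,\ x\mid v\}.$$

\begin{theorem}\label{main}
Let $n\geq2$, and let $\Delta\subset\N$ contain $1$. Then $\Delta=\D(B)$ for some non-special polynomial $B$ of degree $n$ if and only if
$$\Delta=\N\cap\bigcup_{i\in\Z}[u_i,v_i],$$
where $u_i$ and $v_i$ are strictly increasing sequences of positive rational numbers which, for some $t\geq 1$ and all $i$, satisfy the following conditions:
\begin{itemize}
\item[\rm(a)] $u_i\mid v_i$, $\ u_i\mid u_{i+1}$, $\ v_i\mid v_{i+1}$, $\ u_{i+t}=nu_i$, $\ v_{i+t}=nv_i$;
\item[\rm(b)] either $v_i\leq u_{i+1}$ or $v_i=2u_{i+1}$;
\item[\rm(c)] if $v_i=2u_{i+1}$, then $v_{i-1}\mid 2u_i$ or $v_{i+1}\mid 2u_{i+2}$.
\end{itemize}
\end{theorem}

For given $n$, call a natural number $M$ \emph{admissible} if $M\leq n$ or $M=2n$. Divisors of admissible numbers are admissible. The first consequence of Theorem \ref{main} is that the bound \eqref{old} becomes linear if $B$ is suitably chosen within its equivalence class. Such a change does not affect $\F(B)$.

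\begin{theorem}\label{lin}
Let $B$ be a non-special polynomial of degree $n\geq2$. Then there exist $\wh B\sim B$ and $X\in\E(\wh B)$ of admissible degree such that $\E(\wh B)$ consists exactly of the polynomials $Y\circ\wh B^{\circ j}$, where $Y$ is a right factor of $X$ and $j\geq0$. In particular, $\wh B$ has a universal semiconjugacy of degree at most $2n$.
\end{theorem}

If $B$ is kept fixed, the answer depends on the arithmetic of $n$.

\begin{theorem}\label{cn}
For every $n\geq 2$, the constant $c(n)$ is the largest of the number $n-1$ and the numbers
\begin{align}
&\frac{kP}{p}\Big(\frac nP\Big)^j, &&\text{where $p\nmid k$ and $kpP^{j-1}$ is admissible},\label{I}\\
&kP\Big(\frac nP\Big)^j, &&\text{where $kpqP^{j-1}$ is admissible}.\label{II}
\end{align}
Here $j,k\in\N$, $p$ is a prime divisor of $n$, $P$ is the largest power of $p$ dividing $n$, and $q$ in \eqref{II} is a prime divisor of $n$ other than $p$.
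\end{theorem}

\begin{corollary}\label{ccor}
If $n\neq3,6$, then
$$c(n)\leq (n/2)^{\lfloor\log_2n\rfloor},$$
and equality holds for all such $n$ with $n\equiv2\pmod 4$. For arbitrary $n$ we have $c(n)=n^{\log_Pn+O(1)}$, where $P$ is the smallest of the prime powers in the prime factorization of $n$, and the implied constant is absolute.
\end{corollary}

The number of conjugacy classes in $\F(B)$ is much smaller. Let $\tau(m)$ and $\sigma(m)$ be the number and the sum of the divisors of $m$, and set
$$N(n)=\max\{\tau(1),\tau(2),\dots,\tau(n-1),\ \tau(2n)-2\}.$$
The classical estimates for $\tau$ give $N(n)=2^{(1+o(1))\log n/\log\log n}$.

\begin{theorem}\label{count}
If $B$ is a non-special polynomial of degree $n\geq2$, then $\F(B)$ consists of at most $N(n)$ conjugacy classes. This bound is attained for every $n$.
\end{theorem}

The first values of the two constants are
$$
\begin{array}{c|ccccccccccc}
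n&2&3&4&5&6&7&8&9&10&11&12\\ \hline
c(n)&1&2&3&4&27&6&12&8&125&10&54\\
N(n)&1&2&2&3&4&4&4&4&4&4&6
\end{array}
$$

Polynomials $f$ and $g$ of degree at least two are \emph{intertwined} if the map $(f,g)$ has an irreducible periodic curve other than a vertical or horizontal line. Let $\Inter(B)$ be the set of polynomials having an iterate intertwined with an iterate of $B$, and let $\Sigma(B)$ be the group of affine maps preserving $K(B)$. Favre and Gauthier \cite{fg} conjectured that $\Inter(B)$ is generated, in the sense of the next theorem, by a number of polynomials bounded in terms of $n$. This was proved by Pakovich \cite[Theorem 1.1]{int}, who leaves the bound implicit and remarks that it does not seem to be optimal. We find the optimal one.

\begin{theorem}\label{inter}
Let $B$ be a non-special polynomial of degree $n\geq2$. Then there are polynomials $R_1,\dots,R_r$ with $r\leq N(n)$ such that every element of $\Inter(B)$ is conjugate to some $\mu\circ R_i^{\circ k}$, where $\mu\in\Sigma(R_i)$ and $k\geq1$. Furthermore, the elements of $\Inter(B)$ of degree $n$ form at most $\sigma(n-1)$ conjugacy classes. Both bounds are best possible for every $n$.
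\end{theorem}

We also determine the best constant in the Zieve--M\"uller theorem for every $n$ (Corollary \ref{zm}), and show that invariant curves come from curves $u(x)=v(y)$ with $\deg u\cdot\deg v\leq 2n$ (Corollary \ref{curves}).

The intervals in Theorem \ref{main} correspond to maximal factors of semiconjugacies which are powers or Chebyshev polynomials. The idea of collecting such factors into maximal blocks, and the observation that neighboring blocks can exchange a quadratic factor, are due to Zieve and M\"uller \cite{mz}. Related canonical forms were given by Medvedev and Scanlon \cite{ms} and by Ziegler \cite{zi}. We add two ingredients. First, at the ends of a block the order by divisibility agrees with the order by size (Lemma \ref{key}). Second, a degeneration to binomials shows that there are no restrictions besides (a)--(c).

Section 2 collects the known results which we use. In Section 3 we study the lattice of degrees, and prove the ``only if'' part of Theorem \ref{main} and Theorem \ref{lin}. In Section 4 we construct polynomials with prescribed $\D(B)$. The optimal bounds are deduced in Section 5.

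\section{Overview of known results}

The letters $\mu,\nu$ always denote polynomials of degree one. We need two theorems on decompositions.

\begin{theorem}[\cite{en}]\label{eng}
If non-constant polynomials satisfy $U_1\circ V_1=U_2\circ V_2$ and $\deg V_1\mid\deg V_2$, then $V_2=W\circ V_1$ and $U_1=U_2\circ W$ for some polynomial $W$.
\end{theorem}

\begin{theorem}[\cite{r1}]\label{ritt}
Let $U\circ V=\wt V\circ\wt U$, where the degrees $\deg V=\deg\wt V=k$ and $\deg U=\deg\wt U=m$ are coprime. After affine changes of the source, target and intermediate variables, and possibly an exchange of the two sides, this identity becomes either $T_m\circ T_k=T_k\circ T_m$ or
$$z^sR^l(z)\circ z^l=z^l\circ z^sR(z^l),$$
where $R$ is a polynomial, $s\geq0$, and $\GCD(s,l)=1$.
\end{theorem}

The next statement gathers, in this order, Theorem 1.1, Corollary 3.4, and Theorems 1.2, 4.4, 1.5 and 5.2 of \cite{pj}.

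\begin{theorem}[\cite{pj}]\label{pak}
Let $A$ and $B$ be polynomials of degree $n\geq2$.
\begin{itemize}
\item[\rm(1)] If $A\leq_XB$, then $X^{-1}(K(A))=K(B)$. If $X^{-1}(K)=K(B)$ for a compact set $K$, then $C\leq_XB$ for a polynomial $C$ with $K(C)=K$.
\item[\rm(2)] Right factors of elements of $\E(B)$ belong to $\E(B)$.
\item[\rm(3)] Any $X_1,X_2\in\E(B)$ of degrees $m_1,m_2$ have a common right factor of degree $\GCD(m_1,m_2)$, and are both right factors of an element of $\E(B)$ of degree $\LCM(m_1,m_2)$.
\item[\rm(4)] If $A\leq B$, then $A$ is special if and only if $B$ is.
\item[\rm(5)] We have $A\sim B$ if and only if $A\leq B$ and $B\leq A$. In this case $A\leq_XB$ for some $X$ whose degree divides a power of $n$.
\item[\rm(6)] If $B$ is non-special and $\E(B)$ contains a polynomial $W_1\circ z^l\circ W_2$ or $W_1\circ T_l\circ W_2$, then $l\leq2n$.
\end{itemize}
\end{theorem}

A polynomial of degree $n$ is \emph{centered} if it has no term of degree $n-1$.

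\begin{theorem}[\cite{be}, \cite{ss}]\label{sym}
Let $A$ be a non-special centered polynomial. Then $\Sigma(A)$ consists of the maps $\eps z$ with $\eps^e=1$, where $e$ is the largest integer such that $A$ has the form $z^sS(z^e)$. If $R$ has the least degree among the polynomials of degree at least two with filled-in Julia set $K(A)$, then these polynomials are exactly $\mu\circ R^{\circ k}$, where $\mu\in\Sigma(A)$ and $k\geq1$.
\end{theorem}

\section{The lattice of degrees}

\subsection{Semiconjugacies and their degrees}

Fix a polynomial $B$ of degree $n\geq2$. By Theorem \ref{pak}(3), if $X_1,X_2\in\E(B)$ and $\deg X_1\mid\deg X_2$, then $X_1$ is a right factor of $X_2$. Also, $A\leq_XB$ is equivalent to $A\leq_{X\circ B}B$. Since $B\in\E(B)$, it follows that a natural number $m$ lies in $\D(B)$ if and only if $mn$ does. Hence the set
$$\Lambda=\Lambda(B)=n^{\Z}\D(B)=\{mn^j:\ m\in\D(B),\ j\in\Z\}$$
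satisfies $\Lambda\cap\N=\D(B)$. Write $x\wedge y$ and $x\vee y$ for the greatest common divisor and the least common multiple in $\Q_{>0}$. By Theorem \ref{pak}(2),(3), the set $\Lambda$ is closed under both operations.

Call a natural number \emph{reduced} if it is not divisible by $n$. For each reduced $m\in\D(B)$ choose $X_m\in\E(B)$ of degree $m$, with $X_1=z$, and put $X_{mn^j}=X_m\circ B^{\circ j}$. For $r,s\in\Lambda$ with $r\mid s$, define a polynomial $X_{s,r}$ of degree $s/r$ by
$$X_{sn^j}=X_{s,r}\circ X_{rn^j},$$
where $j$ is large. It does not depend on $j$, and
$$X_{w,s}\circ X_{s,r}=X_{w,r},\qquad X_{ns,nr}=X_{s,r}.$$
Set $B_r=X_{nr,r}$. Then $B_1=B$, $B_{nr}=B_r$, and $X_{s,r}$ is a semiconjugacy from $B_r$ to $B_s$. We call $r$ a \emph{unit} if it is invertible in $\Z[1/n]$.

\begin{lemma}\label{basic}
The set $\F(B)$ consists of the conjugates of the polynomials $B_r$, $r\in\Lambda$, and
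$$\D(B_r)=\N\cap r^{-1}\Lambda.$$
The polynomials equivalent to $B$ are the conjugates of the $B_r$ with $r$ a unit. For such $r$ we have $\Lambda(B_r)=r^{-1}\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $r\in\N$. The first claim holds because each element of $\E(B)$ has the form $\mu\circ X_r$. If $Y\in\E(B_r)$, then $Y\circ X_r\in\E(B)$. Conversely, $X_{s,r}\in\E(B_r)$ whenever $s\in\Lambda$ and $r\mid s$. This gives the formulas for $\D(B_r)$ and $\Lambda(B_r)$. If $r\mid n^j$, then $B=B_{n^j}\leq B_r\leq B$. So the claim about equivalence follows from Theorem \ref{pak}(5).
\end{proof}

\subsection{Flat polynomials}

The Dickson polynomial $D_{m,a}$ is defined by $D_{m,a}(w+a/w)=w^m+(a/w)^m$. It has the parity of $m$, and
\begin{equation}\label{dick}
D_{m,0}=z^m,\qquad D_{km,a}=D_{k,a^m}\circ D_{m,a},\qquad D_{m,a}^2=D_{2m,a}+2a^m.
\end{equation}
We call a polynomial \emph{flat} if it has the form $\mu\circ z^m\circ\nu$ or $\mu\circ T_m\circ\nu$, and \emph{cyclic} if it has the first of these forms. Equivalently, the flat polynomials are
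\begin{equation}\label{flat}
\mu\circ D_{m,a}(z-\beta),\qquad a,\beta\in\C,
\end{equation}
and the cyclic ones are those for which one can take $a=0$. For $m\geq2$ we have $D_{m,a}=z^m-maz^{m-2}+\cdots$. Thus the polynomial \eqref{flat} determines $\beta$ if $m\geq2$, and determines $a$ if $m\geq3$.

By Theorem \ref{eng}, every decomposition of a flat polynomial comes from the second identity in \eqref{dick}, up to an affine change of the intermediate variable. Hence all factors of a flat polynomial are flat, and a flat polynomial with a cyclic factor of degree at least three is cyclic.

The next two lemmas are versions of standard facts (cf. \cite{mz}, \cite{ms}). We prove them in the form needed here.

\begin{lemma}\label{glue}
Suppose that $U\circ V$ and $V\circ W$ are flat and $\deg V\geq3$, or that they are both cyclic and $\deg V=2$. Then $U\circ V\circ W$ is flat.
\end{lemma}

\begin{proof}
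After affine changes, $W=D_{k,a}$ and $V=D_{m,a^k}$. Write $U\circ V=\mu\circ D_{lm,a'}(z-\beta)$. In the cyclic case take $a=a'=0$. Since $V=\nu\circ D_{m,a'}(z-\beta)$, in both cases $\beta=0$ and $a'=a^k$. Therefore $U\circ V\circ W=\mu\circ D_{klm,a}$.
\end{proof}

\begin{lemma}\label{square}
In the setting of Theorem \ref{ritt}, assume that $1<k<m$. Then either $U\circ V$ is flat, or $V$ and $\wt V$ are cyclic while neither $U$ nor $\wt U$ is flat.
\end{lemma}

\begin{proof}
If the identity is of Chebyshev type, or $R$ is a monomial, then $U\circ V$ is flat. Otherwise $z^sR(z^l)$ has degree greater than $l$, so that $l=k$. We may then assume that
$$V=\wt V=z^k,\qquad U=z^sR^k(z),\qquad \wt U=z^sR(z^k),$$
where $s\geq1$, $\GCD(s,k)=1$, $\deg R\geq1$, and $R(0)\neq0$. We must show that $U\circ V$ is flat if one of $U,\wt U$ is.

Suppose that $\wt U$ has the form \eqref{flat}. It has no term of degree $m-1$, so $\beta=0$. It has at least two non-constant terms, so $a\neq0$. Thus it has a term of degree $m-2$, which forces $k=2$. Now $\wt U$ is odd, hence a multiple of $D_{m,a}$, and $U\circ V=\wt U^2$ is flat by \eqref{dick}.

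Suppose that $U$ is flat. It has a multiple zero and at least two distinct zeros, so it is not cyclic. Thus $U=\mu\circ T_m\circ\nu$ with $\mu^{-1}(0)=\pm1$. The local degree of $T_m$ equals one at $\pm1$ and two at all other points of $T_m^{-1}\{\pm1\}$. Hence $k=2$, $s=1$, and $\nu(0)=\pm1$. Then $\nu(z^2)=\pm T_2(\lambda z)$ for some $\lambda\neq0$, and $U\circ V=\mu(\pm T_{2m}(\lambda z))$ is flat.
\end{proof}

\subsection{Blocks}

Let $r,s\in\Lambda$ and $r\mid s$. The \emph{length} of $[r,s]$ is $s/r$. We call this interval flat, or cyclic, if $X_{s,r}$ is so. Suppose that $x,y\in\Lambda$ and neither divides the other. We call $[x\wedge y,x\vee y]$ the \emph{square} of $x$ and $y$. Its \emph{sides} are the four intervals joining $x$ and $y$ with $x\wedge y$ and $x\vee y$. Opposite sides have equal lengths, and adjacent sides have coprime lengths greater than one. So there are two short sides and two long sides, and the long ones have length at least three. The following rules hold.

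\begin{itemize}
\item[(F1)] A flat interval is contained in $\Lambda$, and its subintervals are flat.
\item[(F2)] Let $r\mid r'\mid s\mid s'$, and let $[r,s]$ and $[r',s']$ be flat. If $s/r'\geq3$, or if $s/r'=2$ and both intervals are cyclic, then $[r,s']$ is flat.
\item[(F3)] Either a square is flat, or its short sides are cyclic and neither long side is flat.
\end{itemize}

Indeed, a flat polynomial of degree $m$ has a right factor of every degree dividing $m$, so (F1) follows from Theorem \ref{pak}(2) and Lemma \ref{basic}. The other two rules restate Lemmas \ref{glue} and \ref{square}. Note the following consequences: short sides are always flat, and a square is flat if it has a flat long side, in particular if it has two adjacent flat sides.

For the rest of this section $B$ is non-special. By Theorem \ref{pak}(4),(6), flat intervals have length at most $2n$. A \emph{block} is a flat interval which is maximal under inclusion. Every flat interval, and so every element of $\Lambda$, lies in a block.

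\begin{lemma}\label{key}
Let $[u,v]$ be a block and $y\in\Lambda$.
\begin{itemize}
\item[\rm(1)] If $[u,y]$ is a flat interval, then $y\mid v$. If $[y,v]$ is a flat interval, then $u\mid y$.
\item[\rm(2)] If $y\leq v$, then $y\mid v$. If $y\geq u$, then $u\mid y$.
\end{itemize}
\end{lemma}

\begin{proof}
We use only (F1)--(F3), and these rules are invariant under $x\mapsto1/x$. So it is enough to prove the first assertion in each part.

(1) Suppose that $y\nmid v$. By maximality, also $v\nmid y$. The sides $[y\wedge v,y]$ and $[y\wedge v,v]$ of the square of $y$ and $v$ are flat by (F1), so this square is flat. It meets one of $[u,y]$, $[u,v]$ in a long side. By (F2), the interval $[u,y\vee v]$ is flat, contrary to maximality.

(2) Suppose that $y<v$ and $y\nmid v$. Put $x=y\wedge v$ and $k=y/x$. Then $k\geq2$, $k$ is coprime with $v/x$, and the short sides $[x,y]$ and $[v,kv]$ of the square of $y$ and $v$ are flat. We claim that
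\begin{equation}\label{notflat}
[x,v]\ \text{ is not flat.}
\end{equation}
Otherwise $u\mid x$ by (1), the square $[x,kv]$ is flat by (F3), and $[u,kv]$ is flat by (F2), contrary to maximality.

By \eqref{notflat} we have $u\nmid x$, and hence $u\nmid y$. Also $y\nmid u$, since $y\nmid v$. Put $w=u\vee x$. Then
$$x\mid w\mid v,\qquad w\neq x,\qquad w\wedge y=x,\qquad u\vee y=w\vee y=kw.$$
In the square of $u$ and $y$ the side $[u,kw]$ is not flat, by (1). So the adjacent side $[y,kw]$ is short, and hence flat. The square of $w$ and $y$ now has the adjacent flat sides $[x,y]$ and $[y,kw]$. Therefore $[x,kw]$ is flat, and $w\neq v$ by \eqref{notflat}. The square of $v$ and $kw$ has the adjacent flat sides $[w,v]$ and $[v,kv]$. Therefore $[w,kv]$ is flat.

The numbers $k$ and $v/w$ are coprime and greater than one, so one of them is at least three. If $k\geq3$, then (F2) applied to $[x,kw]$ and $[w,kv]$ shows that $[x,kv]$ is flat, contrary to \eqref{notflat}. If $v/w\geq3$, then (F2) applied to $[u,v]$ and $[w,kv]$ shows that $[u,kv]$ is flat, contrary to maximality.
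\end{proof}

\subsection{Proofs of the ``only if'' part of Theorem \ref{main} and of Theorem \ref{lin}}

For any sequences satisfying condition (a) of Theorem \ref{main}, we write
\begin{equation}\label{ML}
M_i=\frac{v_i}{u_i},\qquad \frac{u_{i+1}}{v_i}=\frac{q_i}{L_i},\qquad \GCD(q_i,L_i)=1.
\end{equation}
Since $v_i\wedge u_{i+1}=v_i/L_i$ is a multiple of $u_i$, and $v_i\vee u_{i+1}=L_iu_{i+1}$ divides $v_{i+1}$, the number $L_i$ divides both $M_i$ and $M_{i+1}$. Condition (c) says that $\min(L_{i-1},L_{i+1})\leq2$ whenever $v_i=2u_{i+1}$.

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{main}]
By Lemma \ref{key}(2), a block $[u,v]$ equals $\{y\in\Lambda:u\leq y\leq v\}$. No block contains another. Hence two distinct blocks can be labeled $[u,v]$, $[u',v']$ so that $u<u'$ and $v<v'$. The same lemma then gives $u\mid u'$ and $v\mid v'$. If $u'<v$, it also gives $u'\mid v$, and then $v/u'=2$ by (F2) and maximality. Thus
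\begin{equation}\label{two}
v\leq u'\quad\text{or}\quad v=2u'.
\end{equation}
Multiplication by $n$ permutes the blocks, and the left ends lying between $u$ and $nu$ belong to the finite set $[u,nu]$. So the blocks form a sequence $I_i=[u_i,v_i]$, $i\in\Z$, satisfying (a) and (b). Their union is $\Lambda$.

Suppose that $L_i\geq3$. Then $v_i<u_{i+1}$, and the short sides of the square of $v_i$ and $u_{i+1}$ have length $L_i$ and lie in $I_i$ and $I_{i+1}$. This square is not flat, since otherwise (F2) would enlarge $I_i$. So its short sides are cyclic, and therefore $I_i$ and $I_{i+1}$ are cyclic. On the other hand, if $v_i=2u_{i+1}$, then $I_i$ and $I_{i+1}$ are not both cyclic, by (F2). These two observations give (c).
\end{proof}

\begin{proposition}\label{window}
For non-special $B$ there exist $b,d\in\N$ such that $bd$ is admissible, $d$ is a unit, $1/d$ and $b$ lie in $\Lambda(B)$, and
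$$\Lambda(B)\subset n^{\Z}[1/d,b].$$
\end{proposition}

\begin{proof}
Number the blocks so that $1\in I_0$, and put $d=1/u_0$, $b=v_{t-1}$. These are natural numbers, and $d$ is a unit because $1/d\in\Lambda\subset\Z[1/n]$. The interval $[1/d,b]$ contains $I_0,\dots,I_{t-1}$, which gives the inclusion. Finally, $bd=nv_{t-1}/u_t$ is admissible by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Put $\wh B=B_{1/d}$, $X=X_{b,1/d}$, and $M=bd=\deg X$. By Lemma \ref{basic}, $\wh B\sim B$ and
\begin{equation}\label{hat}
\Lambda(\wh B)\subset n^{\Z}[1,M].
\end{equation}
Every element of $\E(\wh B)$ has the form $Y\circ\wh B^{\circ j}$, where $Y\in\E(\wh B)$ has reduced degree. By \eqref{hat}, $\deg Y=n^ie$ for a natural divisor $e$ of $M$, and necessarily $i\leq0$. Hence $\deg Y\mid M$, so $Y$ is a right factor of $X$. The converse follows from Theorem \ref{pak}(2).
\end{proof}

\section{Polynomials with prescribed degrees of semiconjugacies}

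\subsection{The B\"ottcher series of a binomial}

For a monic polynomial $B$ of degree $n\geq2$, let $\phi=\phi_B=z+b_0+b_1z^{-1}+\cdots$ be its B\"ottcher series, defined by $\phi\circ B=\phi^n$. Comparing coefficients shows that the $b_j$ are universal polynomials over $\Q$ in the coefficients of $B$. It also shows that $\phi^m$ is the only series $\theta=z^m+\cdots$ with $\theta\circ B=\theta^n$. Let $\Phi_m$ be the polynomial part of $\phi^m$, that is, the $m$th Faber polynomial.

\begin{lemma}\label{faber}
If $B$ is monic and $m\in\D(B)$, then
\begin{equation}\label{fab}
\phi^m-\Phi_m\in\C[[\phi^{-m}]].
\end{equation}
\end{lemma}

\begin{proof}
Let $A\leq_XB$ with $X$ monic of degree $m$. Then $A$ is monic, and $\phi_A\circ X=\phi^m$ by the uniqueness just mentioned. Inverting $\phi_A$, we get $X=\phi^m+\alpha_0+\alpha_1\phi^{-m}+\cdots$. Taking polynomial parts gives $X=\Phi_m+\alpha_0$, and \eqref{fab} follows.
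\end{proof}

Expanding $\phi^m-\Phi_m$ in powers of $\phi^{-1}$, we see that \eqref{fab} is a system of polynomial equations over $\Q$ in the coefficients of $B$. So it is preserved under specialization of these coefficients.

\begin{lemma}\label{binom}
Let $B=z^n+\gamma z^{n-M}$, where $1\leq M\leq n$ and $\gamma$ is transcendental. If $m$ is reduced and satisfies \eqref{fab}, then $m\mid M$.
\end{lemma}

\begin{proof}
Put $x=z^{-M}$ and $\xi=\gamma x$. Then $B^{\circ j}=z^{n^j}\beta_j(\xi,x)$, where the series $\beta_j\in\Q[[\xi,x]]$ have constant term $1$ and are defined by
$$\beta_0=1,\qquad \beta_{j+1}=\beta_j^n\big(1+\xi x^{n^j-1}\beta_j^{-M}\big).$$
Since $\phi=\lim(B^{\circ j})^{1/n^j}$, we have
$$\phi^m=z^m\prod_{j\geq0}\big(1+\xi x^{n^j-1}\beta_j^{-M}\big)^{m/n^{j+1}}.$$
As an element of $\Q[[\xi,x]]$, the product is congruent to $(1+\xi)^{m/n}$ modulo $x$. Hence the coefficient of $z^{m-hM}$ in $\phi^m$ is a polynomial in $\gamma$ over $\Q$ with leading term $\binom{m/n}{h}\gamma^h$. It is non-zero for every $h\geq0$, because $m/n\notin\Z$.

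The leading exponent of $\phi^m-\Phi_m$ is therefore $m-hM$, where $h=\lfloor m/M\rfloor+1$. By \eqref{fab}, $m$ divides $hM-m$. Since $0<hM-m\leq M$, we get $m\leq M$. So either $m=M$, or $h=1$ and $m\mid M$.
\end{proof}

\subsection{Proof of the ``if'' part of Theorem \ref{main}}\label{constr}

Let $u_i,v_i$ satisfy (a)--(c). It is enough to assume that $u_0=1$ and to construct a non-special $B$ with
\begin{equation}\label{goal}
\Lambda(B)=\bigcup_{i\in\Z}[u_i,v_i].
\end{equation}
Indeed, in general we apply this to the sequences $u_i/u_0$, $v_i/u_0$. Since $1\in\Delta$, we get $1/u_0\in\Lambda(B)$, and $\D(B_{1/u_0})=\Delta$ by Lemma \ref{basic}.

\smallskip
\emph{The construction.} We use the notation \eqref{ML} and put $k_i=M_i/L_i$. Choose complex numbers $a_i,\gamma_i$, depending only on $i$ modulo $t$, as follows. Put $a_i=0$ if $\max(L_{i-1},L_i)\geq3$, and put $\gamma_i=0$ if $v_i=2u_{i+1}$. Let the remaining numbers, for $0\leq i<t$, be algebraically independent over $\Q$. Define
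$$F_i=z^{q_i}+\gamma_iz^{q_i-L_i},\qquad G_i=F_i\circ D_{k_i,a_i},\qquad S_i=D_{M_i,a_i}.$$
By (b), either $q_i\geq L_i$ or $F_i=z$. So $G_i$ is a monic polynomial, of degree $u_{i+1}/u_i$. Put
$$C_i=G_{i+t-1}\circ\dots\circ G_{i+1}\circ G_i,\qquad B=C_0.$$
For $i\geq0$, the polynomial $G_{i-1}\circ\dots\circ G_0$ is a semiconjugacy of degree $u_i$ from $B$ to $C_i$.

The polynomials $S_{i+1}$ and $F_i^{L_i}$ are polynomials in $z^{L_i}$, and $D_{k_i,a_i}^{L_i}-S_i$ is a constant. For $F_i^{L_i}$ this is clear. The other two claims are trivial if $L_i=1$, follow from parity and \eqref{dick} if $L_i=2$, and hold for $L_i\geq3$ because then $a_i=a_{i+1}=0$. Consequently,
\begin{equation}\label{pass}
S_{i+1}\circ G_i=H_i\circ S_i
\end{equation}
for some polynomial $H_i$. Combining $t$ successive identities \eqref{pass}, we get $S_i\in\E(C_i)$. Hence $[u_i,v_i]$ is a flat interval of $\Lambda(B)$, and the right side of \eqref{goal} is contained in the left.

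\smallskip
\emph{The opposite inclusion.} We shall show that $B$ is non-special and that, for each $i$,
\begin{equation}\label{cut}
\text{every $y\in\Lambda(B)$ satisfies $\ y\mid v_i\ $ or $\ u_{i+1}\mid y$.}
\end{equation}
This suffices. Indeed, \eqref{cut} gives $y\mid v_i$ for large $i$, and for the least $i$ with $y\mid v_i$ it gives $u_i\mid y$. By periodicity we may assume that $i\geq0$. Note that if $B$ were special, then $\D(B)$ would equal $\N$ and all intervals would be flat. Each of the two cases below excludes this.

Assume first that $v_i\leq u_{i+1}$. Since $u_{i+1}$ is a unit, we can write $y=mn^ju_{i+1}$ with $m\in\D(C_{i+1})$ reduced. Thus $m$ satisfies \eqref{fab} for $C_{i+1}$. Specialize all the independent parameters except $\gamma_i$ to zero. Then $C_{i+1}$ becomes
$$F_i(z^{n/q_i})=z^n+\gamma_iz^{n-M},\qquad M=nL_i/q_i=nv_i/u_{i+1}.$$
By Lemma \ref{binom}, $m\mid M$. If $j\geq0$, then $u_{i+1}\mid y$. If $j<0$, then $y$ divides $Mu_{i+1}/n=v_i$. This proves \eqref{cut}, and shows that $\D(B)\neq\N$.

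Assume now that $v_i=2u_{i+1}$. Then $L_i=2$, $G_i=D_{k_i,a_i}$, $k_i\geq2$, and $M_i,M_{i+1}\geq4$. We claim that $[u_i,v_{i+1}]$ is not flat. Otherwise the polynomial \eqref{pass} has the form \eqref{flat}, and its right factor $S_i$ shows that $a=a_i$ and $\beta=0$. By \eqref{dick}, this gives $S_{i+1}=\mu\circ D_{M_{i+1},a_i^{k_i}}$, so that $a_{i+1}=a_i^{k_i}$. By (c), the numbers $a_i$ and $a_{i+1}$ are not both zero. So this equality contradicts their choice, also when $t=1$. The claim follows, and $B$ is non-special.

Let $[u,v]$ and $[u',v']$ be blocks containing $[u_i,v_i]$ and $[u_{i+1},v_{i+1}]$. By the claim, $v_{i+1}\nmid v$. So $v<v_{i+1}\leq v'$ by Lemma \ref{key}(2). Now \eqref{two} gives
$$v_i\leq v\leq2u'\leq2u_{i+1}=v_i.$$
Hence $v=v_i$ and $u'=u_{i+1}$. Every $y$ satisfies $y\leq v$ or $y\geq u'$, so \eqref{cut} follows from Lemma \ref{key}(2). \qed

\subsection{Extremal polynomials}

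Let $M$ be admissible. Its only possible divisors not less than $n$ are $n$ and $2n$. Therefore the set
$$E_M=\{d\in\N:\ d\mid M,\ d<n\}$$
contains exactly one representative of each class of $n^{\Z}[1,M]$ modulo $n^{\Z}$.

\begin{proposition}\label{model}
Let $M$ be admissible and $\gamma$ transcendental. Put
$$B=z^n+\gamma z^{n-M}\ \text{ if } M\leq n,\qquad B=D_{n,\gamma}\ \text{ if } M=2n.$$
Then $B$ is non-special, $\Lambda(B)=n^{\Z}[1,M]$, and no two of the sets $K(B_d)$, $d\in E_M$, are affinely equivalent.
\end{proposition}

\begin{proof}
If $M\leq n$ and $d\mid M$, then $z^d$ is a semiconjugacy from $B$ to
\begin{equation}\label{Ad}
A_d=z^{n-M}(z^{M/d}+\gamma)^d.
\end{equation}
So the first two claims follow from Lemmas \ref{faber} and \ref{binom}. For $M=2n$ they are the case $t=1$, $u_i=n^i$, $v_i=2n^{i+1}$ of Section \ref{constr}.

For the last claim we may assume that $n\geq3$. Suppose that $A$ and $A'$ are monic, centered and non-special of degree $n$, and that $\nu(K(A))=K(A')$. By Theorem \ref{sym}, $\nu^{-1}\circ A'\circ\nu=\eps A$ for a root of unity $\eps$. Then $\nu=\lambda z$ with $\lambda^{n-1}=\eps$. So the corresponding coefficients of $A$ and $A'$ agree up to roots of unity. We show that this fails for the second non-zero terms of monic centered conjugates of the $B_d$.

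Let $M\leq n$. For $d<M$, the polynomial $A_d$ is centered, and its second term is $d\gamma z^{n-M/d}$. For $d=M<n$, conjugation by a translation makes $A_d$ centered, with second term $\frac{M(M-n)}{2n}\gamma^2z^{n-2}$. No two of these terms agree up to a root of unity.

Let $M=2n$, and define $A_d$ by $A_d\circ D_{d,\gamma}=D_{d,\gamma}\circ B$. By \eqref{dick},
$$(A_d-D_{n,\gamma^d})\circ D_{d,\gamma}=(D_{d,\gamma}-D_{d,\gamma^n})\circ D_{n,\gamma}.$$
The right side is zero or has degree at most $n(d-2)$, which is less than $d(n-2)$ for $d<n$. Hence $A_d=z^n-n\gamma^dz^{n-2}+\cdots$, and we conclude in the same way.
\end{proof}

\section{Optimal bounds}

\subsection{Proofs of Theorem \ref{cn} and Corollary \ref{ccor}}

\begin{proof}[Proof of Theorem \ref{cn}]
Consider the pairs $b,d\in\N$ such that $d$ is a unit and $bd$ is admissible. Let $\lambda(b,d)$ be the least common multiple of the reduced natural numbers in $n^{\Z}[1/d,b]$. We first show that
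\begin{equation}\label{cmax}
c(n)=\max_{b,d}\lambda(b,d).
\end{equation}
For non-special $B$, the least common multiple $m$ of the reduced elements of $\D(B)$ lies in $\D(B)$, and $X_m$ is universal. By Proposition \ref{window}, $m$ divides some $\lambda(b,d)$. Conversely, take $B$ from Proposition \ref{model} with $M=bd$, and put $C=B_d$. Then
\begin{equation}\label{real}
\Lambda(C)=n^{\Z}[1/d,b],
\end{equation}
and $C_r$ is conjugate to $C_s$ only if $r/s\in n^{\Z}$. So for reduced $r\in\D(C)$, the degree of every semiconjugacy from $C$ to $C_r$ is a multiple of $r$. Hence the degree of every universal semiconjugacy of $C$ is a multiple of $\lambda(b,d)$. This proves \eqref{cmax}.

It remains to compute the maximum. Denote by $m_p$ the largest power of $p$ dividing $m$.

\smallskip
\emph{The lower bound.} We have $\lambda(n-1,1)=n-1$. For $(b,d)=(k,pP^{j-1})$, the number \eqref{I} equals $n^jb/d$ and is reduced. For $(b,d)=(k,pqP^{j-1})$, the numbers
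$$\frac{k}{k_p\,pP^{j-1}}\,n^j\qquad\text{and}\qquad\frac{k_p}{q}\,n$$
are reduced and lie in $n^{\Z}[1/d,b]$. Their least common multiple is divisible by \eqref{II}.

\smallskip
\emph{The upper bound.} Put $\lambda=\lambda(b,d)$. If $d=1$ and $b<n$, then $\lambda=b\leq n-1$. If $d=1$ and $n\mid b$, we may replace $(b,1)$ by $(b/n,n)$. So assume that $d>1$.

For a prime $p\mid n$, let $j_p$ be the least integer $j\geq0$ with $d_p\mid n_p^j$. If $j_p\geq1$, then $pn_p^{j_p-1}\mid d$. Let $m=xn^h$ be reduced, where $x\in[1/d,b]$. Then $m_p<n_p$ for some prime $p\mid n$. For any such $p$ we have $n_p^h/d_p\leq m_p<n_p$, so that $h\leq j_p$. Thus
\begin{equation}\label{jp}
m_p<n_p\quad\Longrightarrow\quad m\mid bn^{j_p}.
\end{equation}
Now fix a prime $p$ for which $j=j_p$ is maximal, and put $P=n_p$.

Suppose first that $d$ is a power of $p$. By \eqref{jp}, the reduced $m$ with $m_p<P$ divide the number \eqref{I} with $k=b/b_p$, and $kpP^{j-1}$ divides $bd$. If there are no other reduced $m$, we are done. Otherwise $n\neq P$, and the other reduced $m$ divide $b$, again by \eqref{jp}. Then
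$$P\mid b,\qquad pP^j\mid bd,\qquad \lambda\mid b(n/P)^j.$$
If $bd\leq n$, then $b\leq n/p$. So $\lambda\leq(P/p)(n/P)^{j+1}$, which is the number \eqref{I} with $k=1$ and $j+1$ in place of $j$. If $bd=2n$, then $p=2$, $j=1$, and $b\leq n$. So $\lambda\leq P(n/P)^2$. This number has the form \eqref{II}, since $2qP\mid2n$ for any odd prime $q\mid n$.

Suppose now that $d$ is not a power of $p$. Choose a prime $q\neq p$ for which $i=j_q$ is maximal, and put $Q=n_q$. Then $1\leq i\leq j$, and \eqref{jp} gives
$$\lambda\mid bP^i(n/P)^j,\qquad\text{while}\qquad bpqP^{j-1}Q^{i-1}\mid bd.$$
If $i=1$ or $P<Q$, then $\lambda$ is at most the number \eqref{II} with $k=bQ^{i-1}$. Otherwise $i\geq2$ and $Q<P$. Then $pPqQ\mid bd$, so $bd\neq2n$. For $k=bP^{i-1}$ we obtain
$$kpqQ^{j-1}\leq bpqP^{j-1}Q^{i-1}\leq n,\qquad \lambda\leq\frac{kn^j}{P^{j-1}}\leq\frac{kn^j}{Q^{j-1}}.$$
The last number has the form \eqref{II} with $p$ and $q$ exchanged.
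\end{proof}

\begin{proof}[Proof of Corollary \ref{ccor}]
For $n\leq7$, Theorem \ref{cn} gives the values listed in the introduction. Let $n\geq8$ and $s=\lfloor\log_2n\rfloor\geq3$. Clearly $n-1\leq(n/2)^s$.

Consider a number \eqref{I} or \eqref{II}, and let $M$ be the admissible number in the accompanying condition. Our number equals $Mn^j/(p^2P^{2j-2})$ or $Mn^j/(pqP^{2j-2})$, so it is at most $2n(n/4)^j$. For $j\leq s-1$ this is at most $2^{3-s}(n/2)^s\leq(n/2)^s$. For $j\geq s$ we have $pP^2\mid M$, so $M\neq2n$ and $M<2^{s+1}$. This leaves only \eqref{I} with $j=s$ and $k=1$, which equals $n^s/(pP^{s-1})\leq(n/2)^s$. If $n\equiv2\pmod4$, the choice $p=P=2$, $j=s$, $k=1$ gives equality.

Now let $n$ be arbitrary, and let $P$ be the smallest prime power in its factorization. In \eqref{I} and \eqref{II} we always have $j\leq\log_P(2n)+1$, so $c(n)\leq n^{\log_Pn+O(1)}$. On the other hand, \eqref{I} with this $P$, $k=1$ and $j=\lfloor\log_Pn\rfloor$ is at least $n^{j-1}$.
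\end{proof}

\subsection{Proof of Theorem \ref{count}}

We have $\F(B)=\F(\wh B)$. By Lemma \ref{basic} and \eqref{hat}, this set consists of at most $|E_M|$ conjugacy classes for some admissible $M$. By Proposition \ref{model}, the value $|E_M|$ is attained for every admissible $M$. Finally, $|E_M|=\tau(M)$ for $M<n$, while $|E_n|\leq|E_{2n}|=\tau(2n)-2$. \qed

\medskip
Keeping only the units in this argument, we obtain the analogous result for the relation $\sim$.

\begin{corollary}
The largest number of conjugacy classes in the equivalence class of a non-special polynomial of degree $n$ is the maximum of $|E_M|$ over the admissible $M$ which divide a power of $n$. \qed
\end{corollary}

\subsection{Decompositions of iterations and invariant curves}\label{appl}

Call a decomposition $B^{\circ s}=Y\circ X$ \emph{essential} if $B$ is neither a right factor of $X$ nor a left factor of $Y$. Zieve and M\"uller \cite{mz} proved that for non-special $B$ this forces $s\leq\log_2(n+2)$, and even $s\leq\log_2n$ if $n\neq6$. They showed that the bound is attained for $n=2^m+2$. For $s=1$, essential decompositions clearly occur exactly when $n$ is composite. The next result settles all the other pairs $n,s$.

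\begin{corollary}\label{zm}
Let $n,s\geq2$. There exists a non-special $B$ of degree $n$ such that $B^{\circ s}$ has an essential decomposition if and only if, for some distinct primes $p,q$ dividing $n$, one of the numbers $pP^{s-1}$ and $pqP^{s-2}$ is admissible. Here $P=n_p$.
\end{corollary}

\begin{proof}
By Theorems \ref{eng} and \ref{pak}, an essential decomposition exists if and only if some $m\in\D(B)$ satisfies $m\mid n^s$, $n\nmid m$, and $m\nmid n^{s-1}$.

Given such an $m$, there are primes $p,q$ dividing $n$ with $m_p<P$ and $m_q>Q^{s-1}$, where $Q=n_q$. They are distinct because $s\geq2$. By Proposition \ref{window}, some $m/n^j$ lies in $[1/d,b]$, so the product of its numerator and denominator is admissible. This product is divisible by $pP^{s-1}$ if $j\geq s$, by $qQ^{s-1}$ if $j\leq0$, and by $pqP^{j-1}Q^{s-1-j}$ otherwise. Up to exchanging $p$ and $q$, this gives the required condition unless $1<j<s-1$. In that case the last number is not $2n$, so it is at most $n$. Then $pq\min(P,Q)^{s-2}\leq n$ as well.

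Conversely, use \eqref{real}. In the first case take $(b,d)=(1,pP^{s-1})$ and $m=n^s/d$. In the second take $(b,d)=(q,pP^{s-2})$ and $m=qn^{s-1}/d$.
\end{proof}

Let $f$ and $g$ be polynomials of degree at least two, with $f$ non-special. Let $\mathcal C$ be an irreducible $(f,g)$-invariant curve other than a vertical or horizontal line. Then $\mathcal C$ is parametrized by polynomials $\pi,\rho$ such that
\begin{equation}\label{param}
f\leq_\pi h,\qquad g\leq_\rho h
\end{equation}
for some polynomial $h$; see \cite[Proposition 2.34]{ms} and \cite[Section 4.3]{pj}. No assumption on $g$ is needed here. Indeed, the argument given there shows that $\pi$ and $h$ are polynomials. Then $h$ is non-special, so its finite completely invariant set $\rho^{-1}(\infty)$ equals $\{\infty\}$.

\begin{corollary}\label{curves}
Let $f$ and $g$ be non-special polynomials of degree $n$, and let $\mathcal C$ be as above. Then $\mathcal C$ is the image under some $(f^{\circ i},g^{\circ j})$, $i,j\geq0$, of an invariant curve $u(x)=v(y)$, where $u$ and $v$ are polynomials of coprime degrees and $\deg u\cdot\deg v$ is admissible.
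\end{corollary}

\begin{proof}
Since $h\leq\wh h$, we may assume in \eqref{param} that $h=\wh h$ is as in Theorem \ref{lin}. Then
$$\pi=\pi_0\circ h^{\circ i}=f^{\circ i}\circ\pi_0,\qquad \rho=\rho_0\circ h^{\circ j}=g^{\circ j}\circ\rho_0,$$
where $\pi_0,\rho_0$ satisfy \eqref{param} and their degrees $r,s$ divide an admissible $M$. By Theorem \ref{pak}(3), $u\circ\pi_0=v\circ\rho_0$ for polynomials $u,v$ of degrees $(r\vee s)/r$ and $(r\vee s)/s$. These degrees are coprime, and their product divides $M$. By coprimality the curve $u(x)=v(y)$ is irreducible. So it is the invariant curve parametrized by $(\pi_0,\rho_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{inter}}

The following lemma is essentially known (cf. \cite[Theorem 1.2]{lat}). We give a direct proof.

\begin{lemma}\label{root}
Let $H$ be non-special of degree $n$, and let $l\geq2$ be coprime with $n$. If an iterate of $H$ has the form $z^sR^l(z)$, then so does $H$.
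\end{lemma}

\begin{proof}
For a polynomial $F$ of degree coprime with $l$, call a point $\xi$ \emph{good} if $F-F(\xi)=(z-\xi)^eS^l$ for some $e$ and some polynomial $S$. Here $e$ is necessarily coprime with $l$.

We claim that if $\xi$ is good for $F\circ G$, then $G(\xi)$ is good for $F$ and $\xi$ is good for $G$. Let $y$ be a zero of $F-F(G(\xi))$ whose multiplicity $e$ is not divisible by $l$. The local degrees of $F\circ G$ at the points of $G^{-1}(y)$ add up to $e\deg G$. So one of them is not divisible by $l$, which forces $y=G(\xi)$. Thus $G(\xi)$ is good for $F$. The local degree of $F$ there is coprime with $l$, so $\xi$ is good for $G$.

By assumption, $0$ is periodic for $H$, and by the claim all points of its cycle $Z$ are good for $H$. We must show that $Z=\{0\}$. Suppose that $|Z|\geq2$. Two points have at least $n+1$ preimages under $H$, while two points of $Z$ have at most $2+2(n-1)/l$. Hence $l=2$. Now $Z$ is a finite set with at least two points which coincides with the set of points of odd local degree in $H^{-1}(Z)$. By \cite[Lemma 4.1]{pj}, this implies that $H$ is conjugate to $\pm T_n$, a contradiction.
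\end{proof}

\begin{lemma}\label{top}
For non-special $B$ there is a polynomial $H$ with $B\leq H$ such that every $A\in\Inter(B)$ satisfies $K(A)=K(C)$ for some $C\in\F(H)$.
\end{lemma}

\begin{proof}
For $H$ with $B\leq H$, let $l(H)$ be the largest element of $\D(H)$ coprime with $n$. By Proposition \ref{window}, $l(H)\leq2n$. Choose $H$ with $l(H)$ maximal, and let $B\leq_WH$.

Let $A\in\Inter(B)$. Some pair of iterates of $B$ and $A$ has an invariant curve with non-constant projections. Its preimage under $(W,{\rm id})$ is mapped into itself by the corresponding iterates of $H$ and $A$, so it has a periodic component. By \eqref{param}, there are $j,k\geq1$ and a polynomial $h$ with $H^{\circ j}\leq h$ and $A^{\circ k}\leq h$.

The polynomial $H^{\circ j}$ is conjugate to $h_m$ for some $m\in\D(h)$. Write $m=rl$, where $r$ divides a power of $n$ and $l$ is coprime with $n$. Since $\D(h)$ is closed under $\wedge$, it contains $r$. Replacing $h$ by the equivalent polynomial $h_r$, we may assume that $m=l$.

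Suppose that $l>1$. A theorem of Inou (\cite{i}, see \cite[Theorem 2.4]{pj}) states that the target of a semiconjugacy whose degree $l$ is coprime with $\deg h$ is conjugate to some $z^sR^l(z)$, or, up to sign, to a Chebyshev polynomial. As $H^{\circ j}$ is non-special, the first case holds. By Lemma \ref{root}, $H$ itself is conjugate to some $z^sR^l(z)$. Then there is a semiconjugacy of degree $l$ from $\wt H=z^sR(z^l)$ to $H$. So $l(\wt H)\geq l\cdot l(H)$, contrary to the choice of $H$.

Hence $l=1$, and $A^{\circ k}\leq_XH^{\circ j}$ for some $X$. By Theorem \ref{pak}(1), $X^{-1}(K(A))=K(H)$, and there is $C\leq_XH$ with $K(C)=K(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inter}]
By Lemma \ref{top} and Theorem \ref{count}, the sets $K(A)$, $A\in\Inter(B)$, fall into at most $N(n)$ affine classes. By Theorem \ref{sym}, one polynomial $R_i$ suffices for each class, and different classes require different $R_i$. Since $\F(B)\subset\Inter(B)$, Proposition \ref{model} shows that $N(n)$ classes can occur. This proves the first bound and its optimality.

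For the second bound, replace $H$ by $\wh H$, so that $\Lambda(H)\subset n^{\Z}[1,M]$ with $M$ admissible. Every element of $\F(H)$ is conjugate to $H_{M/d}$ for some $d\in E_M$ with $M/d\in\Lambda(H)$. Fix such a $d$. Let $C=z^sS(z^e)$ be a centered conjugate of $H_{M/d}$, where $e=|\Sigma(C)|$. By Theorem \ref{sym}, the polynomials of degree $n$ with filled-in Julia set $K(C)$ are $\eps C$, where $\eps^e=1$. Conjugation by $\zeta z$ with $\zeta^e=1$ multiplies $\eps$ by $\zeta^{n-1}$. So these polynomials form at most $g=\GCD(e,n-1)$ conjugacy classes.

Since $z^g\in\E(C)$, we have $gM/d\in n^{\Z}[1,M]$. As $g$ is coprime with $n$, this implies $g\mid d$. Therefore the elements of $\Inter(B)$ of degree $n$ form at most
$$\sum_{d\in E_M}\GCD(d,n-1)$$
conjugacy classes.

Let $M<n$, and put $m=\GCD(M,n-1)$. Each $d\mid M$ is the product of the divisor $\GCD(d,n-1)$ of $m$ and a divisor of $M/m$. So the sum is at most
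$$\sigma(m)\,\tau(M/m)\leq\sigma(m)\,\frac{n-1}{m}\leq\sigma(n-1).$$
Let $M=n$ or $M=2n$. If $n$ is even, all terms equal one, and the sum is at most $n-1$. If $n$ is odd, then $E_{2n}$ consists of the proper divisors of $n$ and their doubles. There are at most $n/3$ proper divisors, so the sum is at most $n\leq\sigma(n-1)$.

Finally, take $B=z^n+\gamma z$ as in Proposition \ref{model}, with $M=n-1$. Consider the $\sigma(n-1)$ polynomials $\eps A_d$, where $d\mid M$, $\eps^{M/d}=1$, and $A_d$ is given by \eqref{Ad}. The map $\eps z$ commutes with $A_d$, so $\eps A_d$ shares an iterate with $A_d$ and lies in $\Inter(B)$. For different $d$ these polynomials are not conjugate, by Proposition \ref{model}. For a fixed $d<M$, a conjugacy between two of them lies in $\Sigma(A_d)$. By Theorem \ref{sym} it equals $\zeta z$ with $\zeta^{M/d}=1$, so it commutes with both, and they coincide. Thus we obtain $\sigma(n-1)$ distinct conjugacy classes.
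\end{proof}

\end{document}
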